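# A short proof that crystalline splitting posets exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donnelly proved that products of primary posets satisfy a single identity containing a character formula, a Littlewood–Richardson rule and a branching rule. Using two theorems of Stembridge, he deduced that every Weyl character has a crystalline splitting poset. We give a short proof of all these statements, including the two imported theorems, using only basic facts about root systems.

## 1. The theorem

Let $\Phi$ be a finite root system with simple roots $\alpha_i$ $(i\in I)$ and Weyl group $W$. Write $\mu_i=\langle\mu,\alpha_i^\vee\rangle$ for a vector $\mu$, and $z^+=\max(z,0)$ for a real number $z$. Let $\varrho$ be the weight with all $\varrho_i=1$. Put
$$\mathcal A(e^\mu)=\sum_{w\in W}\det(w)e^{w\mu},\qquad \chi_\lambda=\frac{\mathcal A(e^{\lambda+\varrho})}{\mathcal A(e^\varrho)}\quad(\lambda\text{ dominant}).$$
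For $J\subseteq I$, let $\Phi_J$ be the corresponding subsystem, $\chi^J_\nu$ its characters, and $\mu^J$ the orthogonal projection of $\mu$ onto its span.

Consider a finite ranked poset whose Hasse edges are coloured by $I$. A *$J$-component* is a connected component of the graph formed by the edges with colours in $J$. Suppose that every $\{i\}$-component is a chain, called an *$i$-string*; its *length* is its number of edges. Let $\varepsilon_i(x)$ and $\varphi_i(x)$ be the distances from $x$ to the top and the bottom of its $i$-string. Define the weight of $x$ by
$$\operatorname{wt}(x)_i=\varphi_i(x)-\varepsilon_i(x).$$
We call the poset a *crystal* if the weight increases by $\alpha_i$ along every upward $i$-edge. This is what [D] calls a $\Phi$-structured fibrous poset. We write $e_ix$ for the element just above $x$ in its $i$-string, if there is one, and $\operatorname{top}_i x$ for the top of that string.

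A crystal is:

- *primary* if, for each $x$, there is at most one $i$ such that $\varepsilon_i(x)>0$ and the $i$-string of $x$ has length at least 2;
- *strongly untangled* if, for every $J$, every $J$-component has a unique maximal element.

The product $B\otimes C$ is the set $B\times C$ with
$$e_i(x,y)=\begin{cases}(e_ix,y)&\text{if }\varphi_i(x)\ge\varepsilon_i(y),\\ (x,e_iy)&\text{otherwise.}\end{cases}$$
In the first case this is undefined if $e_ix$ is. Longer products are bracketed from the left, and their elements are written as words.

Let $\Phi$ be irreducible. A nonzero weight is *minuscule* if its pairings with all coroots lie in $\{0,\pm1\}$. It is *quasi-minuscule* if it is a short root; when there is one root length, all roots count as short. The *basic crystal* of such a weight is its $W$-orbit, with an $i$-edge $\mu\to\mu+\alpha_i=s_i\mu$ whenever $\mu_i=-1$. In the quasi-minuscule case we add, for each short simple root $\alpha_i$, an element $\bar\alpha_i$ and an $i$-string
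$$-\alpha_i\to\bar\alpha_i\to\alpha_i.$$
A short root $\beta\ne\pm\alpha_i$ has $|\beta_i|\le1$. Hence these are crystals, with $\operatorname{wt}(\mu)=\mu$ and $\operatorname{wt}(\bar\alpha_i)=0$. They are primary, because the added strings are disjoint and all other strings have length at most 1.

**Theorem.**

**(A)** *Let $R$ be a union of connected components of a product of primary crystals. Let $J\subseteq I$, let $\nu$ be a dominant weight of $\Phi_J$, and put*
$$M=\{b\in R:\varepsilon_j(b)\le\nu_j\text{ for all }j\in J\}.$$
*Then $\nu+\operatorname{wt}(b)^J$ is $\Phi_J$-dominant for each $b\in M$, and*
$$\chi^J_\nu\sum_{b\in R}e^{\operatorname{wt}(b)^J}=\sum_{b\in M}\chi^J_{\nu+\operatorname{wt}(b)^J}.\tag{1}$$

*Now let $\Phi$ be irreducible.*

**(B)** *Every product of basic crystals is strongly untangled.*

**(C)** *Every dominant weight $\lambda\neq0$ is a sum $\mu^{(1)}+\dots+\mu^{(p)}$ of minuscule or quasi-minuscule weights whose partial sums are dominant. The summands can be taken all minuscule or all quasi-minuscule.*

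*For any such sum, mixed or not, the word $\mu^{(1)}\cdots\mu^{(p)}$ is maximal in the corresponding product of basic crystals. Its component $R(\lambda)$ is strongly untangled, satisfies (1) for all $J$ and $\nu$, and has*
$$\sum_{b\in R(\lambda)}e^{\operatorname{wt}(b)}=\chi_\lambda.$$

Part (A) is Donnelly's central result [D, Theorem 6.5]. It says that $R$ is a *crystalline splitting poset*. Part (B) is [D, Theorem 6.8], and part (C) is [D, Theorems 6.11 and 6.12].

### Previous proofs

The only proof of (A) for arbitrary primary crystals that I know is Donnelly's. It builds a vertex colouring one tensor factor at a time, using a structure lemma for strings, a trichotomy and a case analysis [D, 5.9–5.13]. It then constructs a cancelling bijection [D, 4.1 and 6.3]. Part (B) and the decomposition in (C) are quoted from Stembridge [S, Theorems 6.4 and 7.6]. Stembridge obtains character formulas by equipping crystals with additional "coherent timing patterns".

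For basic crystals, (A) and (B) also follow from Kashiwara's crystal bases [K] or from Littelmann's path model and isomorphism theorem [L]. The most direct earlier route to (B) that I know is due to Biane, Bougerol and O'Connell [BBO, §2]. They compute alternating products of two Pitman transforms by two lemmas and a nested induction. They then deduce braid relations and apply Matsumoto's theorem.

### What is new

The contribution is a simpler proof, with two main simplifications.

1. **For (A), we write the colouring down in one step.** Find the first letter that violates a bound, and take the longest violating string through that letter. One paragraph verifies the rule. No recursive colouring or timing pattern is needed.

2. **For (B), we never compose Pitman transforms.** We take the expression at which the computation in [BBO] ends, and check directly that a *single* Pitman transform preserves it. This suffices for (B). It removes the nested induction, the braid relations and Matsumoto's theorem, and it treats all rank-two types at once.

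Cancelling at the first exit from the Weyl chamber is a classical idea [GZ, L, S]. Other borrowed ideas are credited where they occur. We assume only standard facts about root systems [H, Chapter III]; everything else is proved below.

## 2. The product rule

This lemma is standard. For a word $b=x_1\cdots x_p$, put
$$d_i(b,q)=\varepsilon_i(x_q)-\sum_{s<q}\operatorname{wt}(x_s)_i.$$

**Lemma 1.** *A product of crystals is a crystal, and weights add. Moreover:*

(a) $\operatorname{top}_i(x,y)=\big(\operatorname{top}_ix,\ e_i^{(\varepsilon_i(y)-\varphi_i(x))^+}y\big)$.

(b) $\varepsilon_i(b)=\max_q d_i(b,q)$. *An $i$-edge moves one letter along an $i$-edge. If that letter is in position $r$, then $\varepsilon_i=d_i(\,\cdot\,,r)$ at both ends of the edge.*

*Proof.* Each edge raises the sum of the ranks by one, so the product is a ranked poset. Going up from $(x,y)$, we raise $y$ exactly $(\varepsilon_i(y)-\varphi_i(x))^+$ times and then raise $x$ to its top. Going down, we lower $x$ exactly $(\varphi_i(x)-\varepsilon_i(y))^+$ times and then lower $y$ to its bottom.

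Thus the $\{i\}$-components are chains, $\varphi_i-\varepsilon_i$ is additive, and (a) holds. Also
$$\varepsilon_i(x,y)=\max\{\varepsilon_i(x),\ \varepsilon_i(y)-\operatorname{wt}(x)_i\},$$
and $e_i$ acts on a factor whose term attains this maximum. Iterating gives the formula in (b) and the assertion at the lower end of an edge. Both $\varepsilon_i$ and $d_i(\,\cdot\,,r)$ drop by one along the edge, so the assertion also holds at the upper end. ∎

## 3. Proof of (A)

Deleting the colours outside $J$ commutes with products and turns primary crystals into primary $\Phi_J$-crystals. So we may assume $J=I$. For $b\in M$ we have $\nu_j+\operatorname{wt}(b)_j\ge\nu_j-\varepsilon_j(b)\ge0$, which is the dominance assertion.

A *$j$-tail* is the set of elements with $\varepsilon_j>\nu_j$ in one $j$-string. We will partition $R\setminus M$ into tails.

**The colouring.** Say that colour $j$ is *violated at position $q$* of $b=x_1\cdots x_p$ if $d_j(b,q)>\nu_j$. By Lemma 1(b), the words in $R\setminus M$ are exactly those with a violation. For such a word, let $q(b)$ be the first position with a violation.

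Among the colours violated there, let $\kappa(b)$ be the one whose string through $x_{q(b)}$ is longest. Break ties by a fixed order on $I$. Both $q(b)$ and $\kappa(b)$ are determined by the first $q(b)$ letters.

We note that
$$\text{if $k$ is violated at $q=q(b)$, then }\varepsilon_k(x_q)>0.\tag{2}$$
Indeed, suppose $\varepsilon_k(x_q)=0$. If $q=1$, then $d_k(b,q)=0\le\nu_k$. If $q>1$, then $d_k(b,q)=d_k(b,q-1)-\varphi_k(x_{q-1})\le\nu_k$.

**Claim.** *If $\kappa(b)=j$, then $b$ lies in a $j$-tail, and $\kappa=j$ on that whole tail.*

Since $j$ is violated, $\varepsilon_j(b)>\nu_j$. It suffices to treat a neighbour $b'$ of $b$ in the tail. Let the two words differ at position $r$, with letters $x_r$ and $x'_r$. By Lemma 1(b), $j$ is violated at $r$ in both words. If $q(b)<r$, the words share their first $q(b)$ letters, so $\kappa(b')=j$. Otherwise $q(b)=q(b')=r$. By (2), both $x_r$ and $x'_r$ lie below the top of their common $j$-string, which therefore has length at least 2. Since the $r$th factor is primary, (2) shows that any other colour violated at $r$ in $b'$ has a string of length 1 through $x'_r$. Hence $\kappa(b')=j$, proving the claim.

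Thus each $\kappa^{-1}(j)$ is a disjoint union of $j$-tails.

**The cancellation.** The reflection $s_j$ reverses the list of weights of each $j$-string. So $\sum_{b\in R}e^{\operatorname{wt}(b)}$ is $W$-invariant, and
$$\mathcal A(e^{\nu+\varrho})\sum_{b\in R}e^{\operatorname{wt}(b)}=\sum_{b\in R}\mathcal A\big(e^{\nu+\varrho+\operatorname{wt}(b)}\big).$$
Consider a nonempty $j$-tail in a string of length $\ell$. Its shifted weights $\nu+\varrho+\operatorname{wt}(b)$ differ successively by $\alpha_j$, and their $j$th coordinates are
$$\ell-\nu_j-1,\quad \ell-\nu_j-3,\quad\dots,\quad-(\ell-\nu_j-1).$$
So $s_j$ reverses this list too. Since $\mathcal A(e^{s_j\mu})=-\mathcal A(e^\mu)$, the tail contributes zero. Only the terms with $b\in M$ remain, and dividing by $\mathcal A(e^\varrho)$ gives (1). ∎

## 4. Proof of (B)

A connected primary crystal can have several maximal elements [D, Figure 4.3], so (B) needs a separate argument. We give a formula that recovers the maximal element of a two-coloured component from any of its elements.

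### 4.1 An invariant of paths

A *path* is a continuous map $\gamma$ from an interval $[0,T]$ to the span of $\Phi$, with $\gamma(0)=0$. Its *Pitman transform* is
$$(P_i\gamma)(t)=\gamma(t)-\Big(\min_{0\le s\le t}\gamma(s)_i\Big)\alpha_i.$$
For a real function $X$, write $\underline X(t)=\min_{[0,t]}X$.

The next identity is known in last passage percolation [DOV, Lemma 4.2]. The way we use it is modelled on the type $A$ arguments in [DOV, DNV].

**Lemma 2.** *For continuous $X$ and $0\le a\le b$,*
$$\min_{[a,b]}(X-2\underline X)=\min_{[a,b]}X-\underline X(a)-\underline X(b).$$

*Proof.* This is clear if $\underline X(a)=\underline X(b)$. Otherwise $\min_{[a,b]}X=\underline X(b)$, so the right side is $-\underline X(a)$. On $[a,b]$ we have $X-2\underline X\ge-\underline X\ge-\underline X(a)$. Equality holds at the first $s\in[a,b]$ with $X(s)=\underline X(a)$, which exists by continuity. ∎

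Fix $i\ne j$, and let $u,v$ be the unit vectors along $\alpha_i,\alpha_j$. Then $\langle u,v\rangle=-\cos\theta$, where $\theta=\pi/m$ for an integer $m\ge2$. Put $c_k=\sin(k\theta)/\sin\theta$. Then $c_0=c_m=0$ and $c_1=1$, and for $0<k<m$,
$$c_k>0,\qquad c_{k-1}+c_{k+1}=2c_k\cos\theta.\tag{3}$$
Define
$$F_\gamma(t)=\min_{t=t_0\ge t_1\ge\dots\ge t_m=0}\ \sum_{k=1}^{m-1}c_k\langle\gamma(t_k),w_k\rangle,\qquad(w_1,w_2,\dots)=(u,v,u,\dots).$$
Define $G_\gamma(t)$ in the same way with $(w_1,w_2,\dots)=(v,u,v,\dots)$, and set
$$H\gamma=\gamma-2F_\gamma\,u-2G_\gamma\,v.$$
This is the expression found in [BBO, Theorem 2.5] for the $m$-fold product $P_iP_jP_i\cdots$. We do not use that result.

**Lemma 3.** *We have $HP_i\gamma=H\gamma=HP_j\gamma$. If $P_i\gamma=P_j\gamma=\gamma$, then $H\gamma=\gamma$.*

*Proof.* Put $X=\langle\gamma,u\rangle$ and $Y=\langle\gamma,v\rangle$. Since $P_i\gamma=\gamma-2\underline X\,u$, applying $P_i$ replaces $X$ by $X-2\underline X$ and $Y$ by $Y+2\underline X\cos\theta$.

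In the minimum defining either $F$ or $G$, freeze the times $t_k$ with $w_k=v$. Each remaining variable $t_k$ ranges independently over $[t_{k+1},t_{k-1}]$. By Lemma 2, applying $P_i$ changes the minimum over these remaining variables by
$$\sum_{k:\,w_k=v}2c_k\cos\theta\;\underline X(t_k)\;-\sum_{k:\,w_k=u}c_k\big(\underline X(t_{k-1})+\underline X(t_{k+1})\big),$$
where $0<k<m$ in both sums.

By (3) and $c_0=c_m=0$, all terms $\underline X(t_k)$ with $0<k<m$ cancel. Also $\underline X(t_m)=0$. What remains is $-\underline X(t)$ if $w_1=u$, and $0$ if $w_1=v$. This does not depend on the frozen times, so
$$F_{P_i\gamma}=F_\gamma-\underline X,\qquad G_{P_i\gamma}=G_\gamma.$$
Therefore $HP_i\gamma=H\gamma$. The argument for $P_j$ is symmetric.

If both transforms fix $\gamma$, then $X,Y\ge0$. Taking $t_1=\dots=t_m=0$ then shows that $F_\gamma=G_\gamma=0$. ∎

### 4.2 Words as paths

We give the elements of a basic crystal their usual paths [L, vL, NP]:
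$$\gamma_\mu(t)=t\mu,\qquad\gamma_{\bar\alpha_k}(t)=-\min(t,1-t)\,\alpha_k\qquad(0\le t\le1).$$
For a word $b$ of length $p$, let $\gamma_b$ be the concatenation of the paths of its letters, defined on $[0,p]$. It ends at $\operatorname{wt}(b)$. Within a fixed product, $\gamma_b$ determines $b$.

**Lemma 4.** $P_i\gamma_b=\gamma_{\operatorname{top}_ib}$.

*Proof.* For a letter $x$ and an integer $n\ge0$, put
$$x'=e_i^{(\varepsilon_i(x)-n)^+}x,\qquad g(t)=\Big(-n-\min_{0\le s\le t}\gamma_x(s)_i\Big)^+.$$
We first check that
$$\gamma_{x'}=\gamma_x+g\,\alpha_i.\tag{4}$$
By the definitions, the minimum of $\gamma_x(s)_i$ on $[0,1]$ is $-\varepsilon_i(x)$. So if $n\ge\varepsilon_i(x)$, then $g=0$ and $x'=x$. The remaining cases are listed below, and each satisfies (4).

| $x$ | $n$ | $g(t)$ | $x'$ |
|---|---|---|---|
| $\mu$ with $\mu_i=-1$ | $0$ | $t$ | $\mu+\alpha_i$ |
| $-\alpha_i$ | $0$ | $2t$ | $\alpha_i$ |
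| $-\alpha_i$ | $1$ | $(2t-1)^+$ | $\bar\alpha_i$ |
| $\bar\alpha_i$ | $0$ | $\min(2t,1)$ | $\alpha_i$ |

Taking $n=0$ proves the lemma for one letter.

Now let $b=ax$, and assume the lemma for the word $a$. Comparing the endpoints of $P_i\gamma_a$ and $\gamma_{\operatorname{top}_ia}$ shows that the $i$th coordinate of $\gamma_a$ has minimum $-\varepsilon_i(a)$. Its final value exceeds this minimum by $n=\varphi_i(a)$. Hence $P_i\gamma_b$ is $P_i\gamma_a$ followed by $\gamma_x+g\,\alpha_i$, with this value of $n$. By (4) and Lemma 1(a), this is $\gamma_{\operatorname{top}_ib}$. ∎

### 4.3 Uniqueness of maximal elements

First let $J=\{i,j\}$ with $i\neq j$. By Lemmas 3 and 4,
$$H\gamma_b=H\gamma_{\operatorname{top}_ib}=H\gamma_{\operatorname{top}_jb}.$$
So $H\gamma_b$ is constant on $i$-strings and on $j$-strings, and hence on each $\{i,j\}$-component. If $b$ is maximal in such a component, the same lemmas give $H\gamma_b=\gamma_b$. Any two maximal elements of the component therefore have the same path, and so are equal.

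For general $J$ we use Newman's diamond argument [N]. Keep only the edges with colours in $J$. We show, by downward induction on rank, that each $b$ lies weakly below exactly one maximal element $h(b)$.

This is clear if $b$ is maximal. Otherwise it suffices to show that $h(e_ib)=h(e_jb)$ for any two covers of $b$. Both covers lie weakly below the unique maximal element $c$ of the $\{i,j\}$-component of $b$. By induction, $h(e_ib)=h(c)=h(e_jb)$.

Thus $h$ is well defined and constant along edges. It fixes maximal elements, so each $J$-component has exactly one. ∎

## 5. Proof of (C)

The decomposition comes from two extremal choices; compare [S, §7] and [NP]. *Height* means the linear function equal to 1 on every simple root. It is nonnegative on dominant weights.

Let $\vartheta^\vee$ be the highest root of the dual root system. Then $W\vartheta$ is the set of short roots. For dominant $\lambda$, the number $\langle\lambda,\vartheta^\vee\rangle$ is the largest pairing of $\lambda$ with a coroot. It is therefore $0$ if $\lambda=0$, is $1$ if $\lambda$ is minuscule, and is at least $2$ otherwise.

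**Step 1: subtracting short roots.** Suppose $\lambda$ is dominant and is neither zero nor minuscule. Choose a short root $\beta$ of least height with $\langle\lambda,\beta^\vee\rangle\ge2$. It is a positive root. We claim that $\lambda-\beta$ is dominant.

Suppose $\lambda_i<\beta_i$. Then $\beta\ne\alpha_i$, so $\beta_i=1$ and $\lambda_i=0$. Thus $s_i$ fixes $\lambda$, and $s_i\beta=\beta-\alpha_i$ is a choice of smaller height. This is a contradiction.

Repeating this step, we reach either $0$ or a dominant minuscule weight $\omega$. In the first case, reversing the steps gives a decomposition into quasi-minuscule weights. In the second, it gives $\omega$ followed by short roots, and we split each short root as follows.

**Step 2: splitting a short root.** Let $\eta$ and $\eta+\beta$ be consecutive dominant partial sums, with $\beta$ a short root. Since $\beta\in W\vartheta$, some $\mu\in W\omega$ has $\langle\mu,\beta^\vee\rangle=1$. Choose such a $\mu$ of greatest height. Both $\mu$ and $\beta-\mu=-s_\beta\mu$ are minuscule. We claim that $\eta+\mu$ is dominant.

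Otherwise $\eta_i=0$ and $\mu_i=-1$ for some $i$. Since $\eta+\beta$ is dominant,
$$0\le\beta_i=(\beta-\mu)_i-1\le0.$$
Thus $s_i$ fixes $\beta$, and $s_i\mu=\mu+\alpha_i$ is a choice of greater height. This is a contradiction.

Replacing each $\beta$ by $\mu,\ \beta-\mu$ gives a decomposition into minuscule weights.

**Step 3: the character.** Take any decomposition as in (C), with dominant partial sums $\lambda^{(0)}=0,\lambda^{(1)},\dots,\lambda^{(p)}=\lambda$. Let $b=\mu^{(1)}\cdots\mu^{(p)}$. A letter of nonzero weight $\mu$ has $\varepsilon_i(\mu)=(-\mu_i)^+$. Hence
$$d_i(b,q)=\max\big\{-\lambda^{(q-1)}_i,\ -\lambda^{(q)}_i\big\}\le0.$$
By Lemma 1, $b$ is maximal and has weight $\lambda$.

Its component $R(\lambda)$ satisfies (1) by (A) and is strongly untangled by (B). For $J=I$ and $\nu=0$, the set $M$ consists of the maximal elements of $R(\lambda)$, so $M=\{b\}$. Identity (1) then reads
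$$\sum_{x\in R(\lambda)}e^{\operatorname{wt}(x)}=\chi_\lambda.\qquad∎$$

## References

[BBO] P. Biane, P. Bougerol and N. O'Connell, *Littelmann paths and Brownian paths*, Duke Math. J. 130 (2005), 127–167; arXiv:math/0403171.

[D] R. G. Donnelly, *Poset models for Weyl group analogs of symmetric functions and Schur functions*, arXiv preprint, November 2018; version of September 6, 2021.

[DNV] D. Dauvergne, M. Nica and B. Virág, *RSK in last passage percolation: a unified approach*, arXiv:2106.09836.

[DOV] D. Dauvergne, J. Ortmann and B. Virág, *The directed landscape*, Acta Math. 229 (2022), 201–285.

[GZ] I. M. Gessel and D. Zeilberger, *Random walk in a Weyl chamber*, Proc. Amer. Math. Soc. 115 (1992), 27–31.

[H] J. E. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Springer, 1972.

[K] M. Kashiwara, *On crystal bases of the $q$-analogue of universal enveloping algebras*, Duke Math. J. 63 (1991), 465–516.

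[L] P. Littelmann, *Paths and root operators in representation theory*, Ann. of Math. 142 (1995), 499–525.

[N] M. H. A. Newman, *On theories with a combinatorial definition of "equivalence"*, Ann. of Math. 43 (1942), 223–243.

[NP] B. C. Ngô and P. Polo, *Résolutions de Demazure affines et formule de Casselman–Shalika géométrique*, J. Algebraic Geom. 10 (2001), 515–547.

[S] J. R. Stembridge, *Combinatorial models for Weyl characters*, Adv. Math. 168 (2002), 96–131. Theorem numbers are as quoted in [D].

[vL] M. A. A. van Leeuwen, *An analogue of jeu de taquin for Littelmann's crystal paths*, Sém. Lothar. Combin. 41 (1998), B41b.
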